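\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hF}{\widehat F}
\newcommand{\ho}{\widehat\omega}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Vect}{Vect}
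\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Morita classification over arbitrary fields]{On the Morita Classification of Pointed Categories and Twisted Group Schemes over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group scheme with a 3-cocycle defines a tensor category of sheaves under convolution. For finite groups over $\mathbb C$ these are the pointed fusion categories, and Uribe has determined in cohomological terms when two of them are weakly Morita equivalent. We solve the same problem over every field, for all finite group schemes and all abstract groups, allowing also a Galois action. Two such categories are weakly Morita equivalent exactly when they come from Cartier dual extensions of a common gerbe, together with a trivialization of the cup product of the two extension classes. We also describe all the invertible bimodule categories, and we show that the equivalence relation is generated by dualizing simple modules.
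\end{abstract}

\maketitle

\section*{Introduction}

A tensor category is called pointed when each of its simple objects has a tensor inverse. Over $\mathbb C$ the semisimple ones are the categories $\Vect(G,\omega)$, with $G$ a group and $\omega\in Z^3(G,\mathbb C^*)$. Over other fields this family grows in two ways. If the ground field $k$ is not algebraically closed, the endomorphisms of the unit form an extension $L$ of $k$ on which $G$ acts, and one obtains categories $\Vect_L(G,\omega)$ with $\omega\in Z^3(G,L^*)$. In positive characteristic $G$ may be a finite group scheme, and one obtains the representation category $\Coh(G,\omega)$ of the commutative quasi-Hopf algebra $(\OO(G),\omega)$, which is not semisimple unless $G$ is \'etale. Two tensor categories are weakly Morita equivalent if an invertible bimodule category connects them.

When are two of these categories weakly Morita equivalent? For finite groups and $k=\mathbb C$ the untwisted case was settled by Davydov \cite{Davydov} (see also \cite{EG}) and the general case by Naidu \cite{Naidu}. Uribe \cite[Thm.~3.9]{Uribe} then gave a criterion which is symmetric in the two categories and involves only two extension classes and a trivialization of their cup product. In the same setting the invertible bimodule categories are described in \cite[Prop.~5.2]{NR} and \cite[Thm.~7.9]{GP}.

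Beyond that setting there are partial results. Uribe's construction of equivalences was extended to topological groups in \cite{BUW}. Over an algebraically closed field, Gelaki \cite{Gelaki} classified the exact module categories over $\Coh(G,\omega)$ and the finite group schemes isocategorical to a given one. Gelaki and Sanmarco \cite{GS} studied invertible bimodule categories over the untwisted category $\Coh(G)$, and Arreola and Gelaki \cite{AG} classified the tensor subcategories of the center of $\Coh(G,\omega)$, including the Lagrangian ones. Over a general field, Sanford and Snyder \cite{SS} settled the case $G=\Gal(L/k)$. They also showed that the center no longer determines the Morita class, so that an argument through centers is not available there.

We obtain the criterion with no hypothesis on the field, on semisimplicity, or on the finiteness of an abstract group. Each of the categories above is attached to a gerbe $\XX$ over $k$, namely $BG$ or $[\Spec L/G]$, and to a cocycle $\eta\in Z^3(\XX,\Gm)$. Our main result, Theorem \ref{main}, says that the categories of $(\XX,\eta)$ and $(\YY,\widehat\eta)$ are weakly Morita equivalent if and only if the following holds. There are a gerbe $\KK$, a finite commutative group scheme $A$ over $\KK$ with Cartier dual $\Ad$, cocycles $F\in Z^2(\KK,A)$ and $\hF\in Z^2(\KK,\Ad)$, and a cochain $\epsilon$ with $\delta\epsilon=\hF\cup F$, such that $\XX$ and $\YY$ are the extensions of $\KK$ defined by $F$ and $\hF$, and $\eta$ and $\widehat\eta$ are cohomologous to
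\[
\omega=\epsilon+\hF\cup a\qquad\text{and}\qquad \ho=\epsilon+\rho\cup F .
\]
Here $a$ and $\rho$ are the tautological trivializations of $F$ and $\hF$. Moreover every locally finite invertible bimodule category arises from such data. For finite groups over $\mathbb C$ the two formulas are those of \cite{Uribe}, whose theorem we recover without using it. Theorem \ref{simple} adds that the relation is generated by the data in which $A$ is simple. Over $\mathbb C$ this means that it suffices to dualize minimal normal abelian subgroups.

The proof does not compute dual categories. We show directly that an invertible bimodule category consists of twisted sheaves on a scheme which is homogeneous for both groups. This scheme is canonical, so the description descends to $k$, and the two cocycles are then read off from the cohomology of a fibrewise join. In \S\ref{examples} we show that gerbes and flat cohomology cannot be avoided: the literal statement of \cite[Thm.~3.9]{Uribe} is false for finite group schemes, and also for finite groups over $\mathbb Q$. We also classify the real pointed fusion categories of order two. We make no claim about groups of positive dimension, or about other nonsemisimple pointed categories such as those coming from Taft algebras.

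\section{Preliminaries}

\subsection{Gerbes and their cohomology}
Fix a field $k$. In this paper a \emph{scheme} is a disjoint union, possibly infinite, of finite $k$-schemes. Thus the group schemes include the finite group schemes and the abstract groups. Sheaves and stacks are taken on the site of finite $k$-schemes with the flat topology. Every fppf cover of a finite $k$-scheme is refined by a finite flat one, so our cohomology is fppf cohomology. For smooth coefficients it agrees with \'etale cohomology \cite[Thm.~11.7]{Brauer}. In particular, if $k$ is algebraically closed, $H^*(BG,\Gm)$ is computed by the usual cochains $G^n\to\Gm$.

A homomorphism of group schemes is \emph{onto} if it is an epimorphism of sheaves. For a closed subgroup $A\subset G$ the quotient $G/A$ is a scheme and $G\to G/A$ is faithfully flat \cite[VI$_{\rm A}$, Thm.~3.2]{SGA3}.

By a \emph{gerbe} we mean a stack $\XX$ such that $\XX_{k'}\simeq BG$ for some finite extension $k'/k$ and some group scheme $G$ over $k'$. Every morphism from a nonempty scheme to a gerbe is a representable cover.

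Coefficient groups, including $\Gm$, are written additively except in formulas in coordinates. Cochains are taken on hypercovers, which we refine whenever necessary. In particular, cochains can be lifted along epimorphisms of coefficient sheaves.

\subsection{Abelian extensions of gerbes}
Let $\KK$ be a gerbe. A \emph{finite $\KK$-module} is a sheaf $A$ of abelian groups on $\KK$ which is locally a finite flat group scheme. Its Cartier dual is $\Ad:=\underline{\Hom}(A,\Gm)$. For $\KK=BK$ this is a finite commutative group scheme with an action of $K$.

For $F\in Z^2(\KK,A)$ let $\KK_F\to\KK$ be the stack of trivializations of $F$. It is a gerbe, and it carries a tautological cochain
\[
a\in C^1(\KK_F,A),\qquad \delta a=-F .
\]
For $\hF\in Z^2(\KK,\Ad)$ we denote the tautological cochain on $\KK_{\hF}$ by $\rho$. If $\KK=BK$ and $F$ is an ordinary cocycle $K^2\to A$, then $\KK_F=B(A\rtimes_FK)$ and $a$ is the projection to $A$. In general the classes in $H^2(BK,A)$ also account for extensions $G\to K$ which have no section as maps of schemes \cite{Giraud}.

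\subsection{Twisted sheaves of categories}
All linear categories are presentable and all functors between them preserve colimits. A locally finite abelian category is thus identified with its ind-completion. Accordingly, a category is \emph{locally finite} if it is the category of all comodules over a coalgebra \cite[\S 1.9]{EGNO}. The formalism of this subsection is standard (compare \cite{Gaitsgory}), and we recall why it holds in our setting.

For a finite scheme $S$ let $\Cat(S)$ be the $(2,1)$-category of $\OO(S)$-linear categories, with its tensor product over $\QCoh(S)$. For $f:S'\to S$, the pullback $f^*\MM$ is the category of $\OO(S')$-modules in $\MM$. It equals both $\QCoh(S')\otimes_S\MM$ and $\Fun_S(\QCoh(S'),\MM)$. Hence restriction of scalars $f_!$ is both left and right adjoint to $f^*$. It is conservative and satisfies base change and the projection formula.

Suppose that $f$ is faithfully flat. Then $\OO(S')$ is a finite projective $\OO(S)$-module with $\OO(S)$ as a direct summand. So the functor $\MM\to f^*\MM$ is conservative and preserves limits, and by Beck's theorem $\MM$ is the category of descent data in $f^*\MM$. Therefore $f^*:\Cat(S)\to\Cat(S')$ is conservative. Since it preserves limits and satisfies base change, $\Cat$ is a sheaf \cite[Cor.~4.7.5.3]{HA}.

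The objects which are locally equivalent to $\QCoh$ form the Picard $2$-stack $B^2\Gm$, and this acts on $\Cat$ by tensor product. A cocycle $\omega\in Z^3(\XX,\Gm)$ on a stack $\XX$ is a $B^2\Gm$-torsor, so it twists $\Cat$. We write $\Cat(\XX,\omega)$ for the global sections of the twisted sheaf. Twists add under tensor product. The trivializations $\psi$ of $\omega$ correspond to the objects $\OO_\psi\in\Cat(\XX,\omega)$ which are locally equivalent to $\QCoh$.

\begin{lemma}\label{formal}
Let $f:\ZZ\to\XX$ be a morphism between quotient stacks of flat groupoids in schemes. The functor $f^*:\Cat(\XX,\omega)\to\Cat(\ZZ,f^*\omega)$ preserves limits and colimits, and it is conservative if $f$ is a cover. It has a left adjoint $f_!$ satisfying base change and the projection formula. If $f$ is representable, then $f_!$ is conservative and is also right adjoint to $f^*$.
\end{lemma}

\begin{proof}
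Limits, colimits and equivalences are detected on finite schemes over $\XX$. For representable $f$, the functor $f_!$ is given over each of these by restriction of scalars followed by the direct sum over the components of the fibre. Direct sums of presentable categories are also products, which gives the last assertion. For general $f$, the functor $f_!$ is the colimit of the functors attached to the nerve of a cover of $\ZZ$ by a scheme. Pullbacks and tensor products commute with this colimit.
\end{proof}

\subsection{The category $\CC(\XX,\omega,x)$}
Let $\XX$ be a gerbe and $\omega\in Z^3(\XX,\Gm)$. A \emph{point} of $(\XX,\omega)$ is a morphism $x:\Spec L\to\XX$, with $L/k$ a finite field extension, together with a trivialization of $x^*\omega$. Points always exist. On the groupoid $\Spec L\times_\XX\Spec L$ the two induced trivializations differ by a $\Gm$-gerbe. We let $\CC(\XX,\omega,x)$ be the category of quasi-coherent sheaves twisted by this $\Gm$-gerbe, with the convolution product. We fix the sign of the twist so that the associator is $\omega$ in the following two cases.

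\begin{itemize}
\item Let $G$ be a group scheme, $\XX=BG$ and $\omega:G^3\to\Gm$ a normalized cocycle. Then $\CC$ is the category $\Coh(G,\omega)$ of \cite{Gelaki}.
\item Let $G$ be an abstract group acting on $L$ with $L^G=k$, let $\XX=[\Spec L/G]$ and $\omega\in Z^3(G,L^*)$. Then $\CC$ is the category $\Vect_L(G,\omega)$ of $G$-graded $L$-vector spaces, in which moving a scalar past the degree $g$ applies $g$ to it.
\end{itemize}
Every semisimple pointed tensor category is of the second kind over the field $L^G$, where $L=\mathrm{End}(1)$ and $G$ is the group of simple objects. The field $L^G$ is the endomorphism algebra of the unit of the center. It is therefore preserved by Morita equivalences, and nothing is lost by taking it as the ground field.

By Lemma \ref{formal} the functor $x^*:\Cat(\XX,\omega)\to\Cat(\Spec k)$ is conservative, preserves colimits and has a left adjoint. By base change its monad is $\CC\otimes-$. The Barr--Beck theorem \cite[Thm.~4.7.3.5]{HA} gives
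\begin{equation}\label{modules}
\Cat(\XX,\omega)\simeq\Mod(\CC(\XX,\omega,x)),
\end{equation}
compatibly with tensoring by $k$-linear categories.

\subsection{Weak Morita equivalence}
Two monoidal categories $\CC$ and $\DD$ over $k$ are \emph{weakly Morita equivalent} if there is a locally finite $\CC$--$\DD$-bimodule category $\MM$ which is invertible for the relative tensor product. For finite tensor categories this is the usual notion, which asks that $\DD$ be dual to $\CC$ with respect to an exact module category. See \cite[Prop.~4.2]{ENO}, \cite[\S 7.12]{EGNO}, \cite[\S 2]{SS} and Remark \ref{exact} below.

Let $\CC=\CC(\XX,\omega,x)$ and $\DD=\CC(\YY,\ho,y)$. Inversion in the groupoid identifies $\CC(\YY,-\ho,y)$ with $\DD$ with the reversed product. So \eqref{modules} identifies the bimodule categories with the objects
\[
\PP\in\Cat(\XX\times\YY,\ \omega-\ho),
\]
which we call \emph{kernels}, by $\MM=(x\times y)^*\PP$. The functor $\MM\otimes_\DD-$ becomes
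\[
\Phi=\mathrm{pr}_{\XX!}(\PP\otimes\mathrm{pr}_\YY^*-):\Cat(\YY,\ho)\to\Cat(\XX,\omega).
\]
Indeed, both functors preserve colimits and tensor products with $k$-linear categories, and they agree on the free module by base change. Thus $\MM$ is invertible if and only if $\Phi$ is an equivalence, and we then call $\PP$ invertible. Invertibility is preserved by extension of the ground field, since the inverse can be extended as well.

\section{The support of an invertible bimodule category}

\subsection{Geometric kernels}
Call a kernel \emph{geometric} if it has the form $j_!\OO_\psi$, where $j:\ZZ\to\XX\times\YY$ is representable and $\psi$ is a trivialization of $j^*(\omega-\ho)$. The corresponding bimodule category consists of twisted sheaves on the scheme which is the fibre of $j$ over $x\times y$. It is a direct sum of module categories of finite-dimensional Azumaya algebras, so it is locally finite.

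\begin{lemma}\label{recognition}
A geometric kernel determines the pair $(\ZZ,\psi)$ up to equivalence. A kernel is geometric if its pullback to some cover of $\XX\times\YY$ is geometric.
\end{lemma}

\begin{proof}
The assignment $(\ZZ,\psi)\mapsto j_!\OO_\psi$ commutes with base change, so it is a morphism of stacks of $2$-groupoids on $\XX\times\YY$. Both assertions follow if it is fully faithful. This may be checked over a finite scheme $S$ on which the twist is trivial.

There a pair consists of a scheme $T\to S$ and a locally trivial object of $\Cat(T)$, and it is sent to the underlying $S$-linear category. The endomorphism algebra of the identity functor of this category is $\OO(T)$, from which $T\to S$ is recovered. An $S$-linear equivalence between two such categories therefore induces an $S$-isomorphism $T\cong T'$, and it is linear over $T$ for exactly this identification. It is thus an equivalence of pairs. The natural isomorphisms on the two sides are the same.
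\end{proof}

\subsection{Invertible kernels are geometric}

\begin{proposition}\label{geometric}
Let $\PP$ be an invertible kernel whose bimodule category is locally finite. Then $\PP=j_!\OO_\psi$ is geometric, $\ZZ$ is a gerbe, and both $\ZZ\to\XX$ and $\ZZ\to\YY$ are onto on automorphism groups.
\end{proposition}

\begin{proof}
Choose a finite extension $k'/k$ containing the fields of $x$ and $y$. These points identify $\XX_{k'}$ and $\YY_{k'}$ with $BG$ and $BH$. The fibre of $\PP$ at the resulting $k'$-point is an invertible bimodule category over $k'$. It is again locally finite, being the category of $k'$-modules in the original one.

\emph{Step 1: the category over an algebraic closure.} Extend scalars to $\overline k$, and let $\MM$ be the resulting invertible bimodule category. As categories $\CC=\QCoh(G)$ and $\DD=\QCoh(H)$, and the skyscraper sheaves $\delta_g$, $\delta_h$ are invertible objects. Write $\MM$ as the category of comodules over a pointed coalgebra $R$, so that its simple objects are one-dimensional. Fix a simple object $M$.

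Let $G_g$ be the connected component of $g\in G(\overline k)$. The inclusion $G_g\to G$ is a point of $G$ with values in $\OO(G_g)$. It therefore acts as an $\OO(G_g)$-linear autoequivalence of the category of $\OO(G_g)$-modules in $\MM$. Let $V_g$ be the image of $M\otimes_{\overline k}\OO(G_g)$. The action of $X\in\QCoh(G_g)\subset\CC$ on $M$ is
\[
X\otimes M=V_g\otimes_{\OO(G_g)}X .
\]
This is exact in $X$, because an equivalence is exact, and it sends $\delta_g$ to the simple object $\delta_g\otimes M$. Hence $V_g$ is free of rank one over the local algebra $\OO(G_g)$. Consequently the dual algebra $R^*$ acts on $V_g$ through a homomorphism
\[
f_g:R^*\to\OO(G_g).
\]

We claim that every object of $\MM$ is a quotient of a direct sum of objects $V_g$. Since $\MM$ is invertible, $\Fun_\CC(\MM,\CC)$ is nonzero and every $\CC$-linear endofunctor of $\MM$ is the action of an object of $\DD$. Take a nonzero $\CC$-linear functor $\Psi:\MM\to\CC$. The endofunctor $N\mapsto\Psi(N)\otimes M$ is nonzero, since the $V_g$ are free of rank one. So there is a nonzero $Y\in\DD$ with
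\[
\Psi(N)\otimes M\cong N\otimes Y\qquad(N\in\MM).
\]
Some $\delta_h$ is a quotient of $Y$, and $\Psi(N)$ is a quotient of a direct sum of sheaves $\OO(G_g)$. Therefore $N\otimes\delta_h$ is a quotient of a direct sum of objects $V_g$. As $-\otimes\delta_h$ is an autoequivalence, the claim follows.

Commutators in $R^*$ act by zero on every $V_g$, hence on every comodule. Thus $R$ is cocommutative, and $R=\bigoplus_tR_t$ with each $R_t$ having a single simple comodule. The object $V_g\cong\OO(G_1)\otimes(\delta_g\otimes M)$ depends only on the simple object $\delta_g\otimes M$, and all its composition factors are isomorphic to that object. So each $R_t$ is a quotient of a direct sum of copies of a single $V_g$, and $f_g$ embeds $R_t^*$ in $\OO(G_g)$. We conclude that $\MM\simeq\QCoh(T)$ for the scheme $T=\coprod_t\Spec R_t^*$. The $f_g$ define a morphism $f:G\to T$ which factors through no proper closed subscheme.

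\emph{Step 2: transitivity over $\overline k$.} By Lemma \ref{recognition} the kernel over $\overline k$ is geometric, with $\ZZ=[T/(G\times H)]$ for an action of $G\times H$ on $T$. By the definition of $V_g$, the morphism $f$ is the orbit map of the point corresponding to $M$. If $A\subset G$ is the stabilizer, $f$ factors through a monomorphism $G/A\to T$. A monomorphism of schemes in our sense is a closed immersion, so $G/A\cong T$. Thus $G$ acts transitively on $T$. Invertibility is symmetric in the two sides, so $H$ acts transitively as well.

\emph{Step 3: descent.} Over $k'$ the bimodule category consists of the comodules over a coalgebra $R'$. By Step 1 each block of $R'\otimes\overline k$ is finite-dimensional and has a single simple comodule. Nonisomorphic simple $R'$-comodules have no common composition factor over $\overline k$, so extensions between them split over $\overline k$, and hence over $k'$. Therefore $R'$ is a direct sum of coalgebras $R'_t$ with one simple comodule each. Each $R'_t\otimes\overline k$ is a finite sum of blocks, so $R'_t$ is finite-dimensional.

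The algebra $R_t'^*$ is Morita equivalent over $\overline k$ to a commutative algebra. It is therefore an Azumaya algebra over its center. So the fibre of $\PP$ at $\Spec k'$ is the category of twisted sheaves on a scheme $T'$ with $T'_{\overline k}=T$. Since $\Spec k'\to\XX\times\YY$ is a cover, Lemma \ref{recognition} shows that $\PP$ is geometric over $k$.

Enlarge $k'$ so that $T'$ has a rational point, and let $P\subset G\times H$ be its stabilizer. The orbit maps $G\to T'$ and $H\to T'$ are faithfully flat, because they are so over $\overline k$. Hence $\ZZ_{k'}=BP$, and $P$ maps onto both $G$ and $H$.
\end{proof}

\begin{rem}\label{exact}
If $G$ is finite and $k$ is algebraically closed, the proof shows that $\MM$ is a finite category. It is one of the exact module categories attached in \cite{Gelaki} to the subgroup $A$.
\end{rem}

\subsection{The common quotient}
The next statement is Goursat's lemma for gerbes.

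\begin{lemma}\label{goursat}
Let $\ZZ$ be as in Proposition \ref{geometric}. There are a canonical gerbe $\KK$ and morphisms $\XX\to\KK\leftarrow\YY$, onto on automorphism groups, such that $\ZZ\simeq\XX\times_\KK\YY$.
\end{lemma}

\begin{proof}
Let $\KK$ be the pushout of $\XX\leftarrow\ZZ\to\YY$ in stacks of groupoids. Its formation commutes with extension of the ground field, so we may assume that the diagram is $BG\leftarrow BP\to BH$. Put $A=P\cap G$ and $B=P\cap H$. Since $P$ maps onto both factors, $G=P/B$ and $H=P/A$. The pushout is then $BK$ with $K=P/AB=G/A=H/B$, and $P=G\times_KH$.
\end{proof}

\section{Weak Morita equivalence classes}

In \S\ref{cocycles} and \S\ref{invertibility} we fix morphisms of gerbes $\XX\to\KK\leftarrow\YY$ which are onto on automorphism groups, and we put $\ZZ=\XX\times_\KK\YY$. Locally on $\KK$ the two morphisms have fibres $BA$ and $BB$. We do not yet assume that $A$ and $B$ are finite or commutative.

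\subsection{Description of $\omega$, $\ho$ and $\psi$}\label{cocycles}
Let $\QQ$ be the homotopy pushout of $\XX\leftarrow\ZZ\to\YY$, that is, the fibrewise join of $\XX$ and $\YY$ over $\KK$. An $n$-cochain on $\QQ$ is a triple $(\alpha,\beta,\gamma)$ of cochains of degrees $n$, $n$, $n-1$ on $\XX$, $\YY$, $\ZZ$, and
\[
\delta(\alpha,\beta,\gamma)=(\delta\alpha,\ \delta\beta,\ \beta-\alpha-\delta\gamma).
\]
So a $3$-cocycle on $\QQ$ is a triple $\theta=(\omega,\ho,\psi)$ in which $\psi$ trivializes the difference of $\omega$ and $\ho$ on $\ZZ$. It defines a geometric kernel $\PP_\theta$. Cohomologous cocycles give equivalent kernels, under the induced equivalences of twisted categories.

Let $N_\XX$ be the cone of the map from the fibrewise integral chains of $\XX\to\KK$ to $\Z$. This complex of sheaves on $\KK$ satisfies $\Hom(N_\XX,E[n])=H^n(\KK,\XX;E)$ for every abelian sheaf $E$. Locally the fibrewise chains form the bar complex of $A$. Hence $N_\XX$ has no homology below degree $2$, and its homology in degree $2$ is a sheaf $A_{ab}$ on $\KK$ which is locally the abelianization of $A$.

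The truncation $N_\XX\to A_{ab}[2]$ is a relative cocycle. It consists of $F\in Z^2(\KK,A_{ab})$ and $a\in C^1(\XX,A_{ab})$ with $\delta a=-F$. The resulting map from $\XX$ to the stack of trivializations of $F$ is $BA\to BA_{ab}$ on fibres, so it is an equivalence if $A$ is commutative. In the same way $\YY$ gives $N_\YY$, $\hF\in Z^2(\KK,B_{ab})$ and $\rho\in C^1(\YY,B_{ab})$.

A pairing $b:B_{ab}\otimes A_{ab}\to\Gm$ over $\KK$ defines cup products, and
\[
\delta(\hF\cup a)=\delta(\rho\cup F)=-\hF\cup F,\qquad \delta(\rho\cup a)=\rho\cup F-\hF\cup a .
\]
So the cochain $t_b=(\hF\cup a,\ \rho\cup F,\ \rho\cup a)$ on $\QQ$ satisfies $\delta t_b=-\hF\cup F$. Whenever $\epsilon\in C^3(\KK,\Gm)$ satisfies $\delta\epsilon=\hF\cup F$ we obtain a cocycle
\begin{equation}\label{theta}
\theta(b,\epsilon):=\epsilon+t_b=(\epsilon+\hF\cup a,\ \ \epsilon+\rho\cup F,\ \ \rho\cup a).
\end{equation}

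\begin{proposition}\label{join}
Every $\theta\in Z^3(\QQ,\Gm)$ is cohomologous to some $\theta(b,\epsilon)$. The pairing $b$ is determined by the class of $\theta$ and is compatible with base change on $\KK$.
\end{proposition}

\begin{proof}
By the K\"unneth formula the complex of relative chains of the pair $(\KK,\QQ)$ is $N_\YY\otimes^{L}N_\XX$. It has no homology below degree $4$, and its homology in degree $4$ is $B_{ab}\otimes A_{ab}$. Therefore
\[
H^4(\KK,\QQ;\Gm)\cong\Hom_\KK(B_{ab}\otimes A_{ab},\Gm).
\]
The class corresponding to $b$ is the relative cup product, with respect to $b$, of $(\hF,\rho)$ and $(F,a)$. Up to a universal sign this product is the relative cocycle $u_b=(\hF\cup F,\ t_b)$. So $b\mapsto[u_b]$ is a bijection onto $H^4(\KK,\QQ;\Gm)$.

Consider the exact sequence
\[
H^3(\KK,\Gm)\to H^3(\QQ,\Gm)\xrightarrow{\ \partial\ }H^4(\KK,\QQ;\Gm)\to H^4(\KK,\Gm),
\]
where $\partial[\theta]=[(0,\theta)]$. Define $b$ by $\partial[\theta]=[u_b]$. The last map sends $[u_b]$ to $[\hF\cup F]$, so $\hF\cup F=\delta\epsilon$ for some $\epsilon$. The relative cocycles $u_b=(\delta\epsilon,t_b)$ and $(0,\epsilon+t_b)$ differ by the relative coboundary $(\delta\epsilon,-\epsilon)$. Hence $\partial[\theta(b,\epsilon)]=\partial[\theta]$, and $\theta-\theta(b,\epsilon)$ is cohomologous to a cocycle pulled back from $\KK$. Adding that cocycle to $\epsilon$ proves the first assertion. The second holds because $b$ is defined by $\partial$.
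\end{proof}

\subsection{Conditions for $\PP_\theta$ to be invertible}\label{invertibility}

\begin{proposition}\label{perfect}
The kernel $\PP_\theta$ is invertible if and only if $A$ and $B$ are finite and commutative and $b$ identifies $B$ with the Cartier dual of $A$.
\end{proposition}

\begin{proof}
Choose $s:S=\Spec k'\to\KK$ over which $\XX$ and $\YY$ have sections, so that $\XX_S=BA$ and $\YY_S=BB$. Over $S$ we may take $F=\hF=0$, and then $\epsilon$ is a cocycle on $S$. It becomes trivial after enlarging $k'$. By Proposition \ref{join} we may therefore assume that $\theta$ restricts to $(0,0,\rho\cup a)$ over $S$.

Let $p:\ZZ\to\XX$ and $q:\ZZ\to\YY$ be the projections. The functor of $\PP_\theta$ is $\Phi=p_!(\OO_\psi\otimes q^*-)$. Let $\Phi_S$ be the functor defined in the same way over $S$, and denote also by $s$ the representable covers $\XX_S\to\XX$ and $\YY_S\to\YY$. Base change and the projection formula give equivalences
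\[
\Phi_S\,s^*\simeq s^*\Phi,\qquad s_!\,\Phi_S\simeq\Phi\,s_!,
\]
which are mates of each other under the adjunctions $s_!\dashv s^*$. By Lemma \ref{formal} both $s^*$ and $s_!$ are conservative and preserve limits and colimits. So $s^*$ is monadic and $s_!$ is comonadic. If $\Phi_S$ is an equivalence, it identifies the two monads $s^*s_!$, and $\Phi$ is an equivalence. If $\Phi$ is an equivalence, it identifies the two comonads $s_!s^*$, and $\Phi_S$ is an equivalence. (See \cite[Cor.~4.7.3.16]{HA} and its dual.)

It remains to treat $\Phi_S$, over the field $k'$. Its bimodule category is $\Vect$. The categories $\QCoh(A)$ and $\QCoh(B)$ act on it through their forgetful functors, and the two actions are interchanged by multiplication by the bicharacter $b\in\OO(B\times A)^*$. A $\QCoh(A)$-linear endofunctor of $\Vect$ is a representation of $A$, that is, a module over the group algebra $k'[A]$. Up to the antipode, the functor
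\begin{equation}\label{local}
\QCoh(B)\to\Fun_{\QCoh(A)}(\Vect,\Vect)=\Rep(A)
\end{equation}
is restriction of scalars along the algebra map $\beta:k'[A]\to\OO(B)$ defined by $b$.

If the bimodule category is invertible, \eqref{local} is an equivalence. Then $\QCoh(B)$ has a compact generator, so $B$ is finite. Restriction along an algebra map is an equivalence only if the map is bijective, so $\beta$ is an isomorphism. Thus $A$ is finite and commutative. As $b$ is a bicharacter, $\beta$ is an isomorphism of Hopf algebras, that is, $B\cong\Ad$.

Conversely, suppose that $b$ is a perfect pairing of finite commutative group schemes, so that \eqref{local} is an equivalence. This is the classical duality between a finite-dimensional Hopf algebra and its dual, and we recall the argument. By the fundamental theorem on Hopf modules, $\Vect$ is the category of modules over the algebra $k'[A]$ in $\QCoh(A)$. It is therefore a dualizable $\QCoh(A)$-module, and
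\[
\Fun_{\QCoh(A)}(\Vect,\QCoh(A))\otimes_{\QCoh(A)}\Vect\simeq\Fun_{\QCoh(A)}(\Vect,\Vect)\simeq\QCoh(B)
\]
as bimodule categories. So $\Vect$ has an inverse on one side. Exchanging $A$ and $B$ gives an inverse on the other side.
\end{proof}

\subsection{Classification theorem}
We can now assemble the three propositions.

\begin{theorem}\label{main}
Let $k$ be any field. Let $\XX$ and $\YY$ be gerbes over $k$, let $\eta\in Z^3(\XX,\Gm)$ and $\widehat\eta\in Z^3(\YY,\Gm)$, and let $x$ and $y$ be points of $(\XX,\eta)$ and $(\YY,\widehat\eta)$. Then $\CC(\XX,\eta,x)$ and $\CC(\YY,\widehat\eta,y)$ are weakly Morita equivalent if and only if the following conditions hold.
\begin{itemize}
\item There are a gerbe $\KK$, a finite $\KK$-module $A$, cocycles $F\in Z^2(\KK,A)$ and $\hF\in Z^2(\KK,\Ad)$, and equivalences
\[
\phi:\KK_F\xrightarrow{\ \simeq\ }\XX,\qquad\widehat\phi:\KK_{\hF}\xrightarrow{\ \simeq\ }\YY .
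\]
\item There is $\epsilon\in C^3(\KK,\Gm)$ with $\delta\epsilon=\hF\cup F$.
\item One has $[\phi^*\eta]=[\omega]$ and $[\widehat\phi^*\widehat\eta]=[\ho]$, where
\begin{equation}\label{formulas}
\omega=\epsilon+\hF\cup a,\qquad\ho=\epsilon+\rho\cup F .
\end{equation}
\end{itemize}
Moreover, the locally finite invertible bimodule categories are exactly those given by the geometric kernels of the pairs $(\KK_F\times_\KK\KK_{\hF},\ \rho\cup a)$, for all such data and all choices of cochains realizing the two equalities of classes. The bimodule category determines $\KK$ and $A$.
\end{theorem}

\begin{proof}
Take a locally finite invertible bimodule category. By Proposition \ref{geometric} and Lemma \ref{goursat} its kernel is $\PP_\theta$, for a canonical diagram $\XX\to\KK\leftarrow\YY$ and a cocycle $\theta=(\eta,\widehat\eta,\psi)$. By Proposition \ref{join}, $\theta$ is cohomologous to some $\theta(b,\epsilon)$. By Proposition \ref{perfect}, $A$ is a finite $\KK$-module and $b$ identifies $B$ with $\Ad$. Hence $\XX\simeq\KK_F$ and $\YY\simeq\KK_{\hF}$, and the components of \eqref{theta} are $\omega$, $\ho$ and $\rho\cup a$.

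Conversely, given the data, take for $b$ the evaluation pairing. The kernel of $\theta(b,\epsilon)$ is invertible by Proposition \ref{perfect}, and its bimodule category is locally finite because the kernel is geometric. The last assertion follows from Lemmas \ref{recognition} and \ref{goursat}.
\end{proof}

We call $(\KK,A,F,\hF,\epsilon)$ a \emph{duality datum} between $(\KK_F,\omega)$ and $(\KK_{\hF},\ho)$. The next two corollaries express the theorem without gerbes.

\begin{cor}\label{closed}
Let $k$ be algebraically closed and let $H$ and $\widehat H$ be group schemes with $3$-cocycles $\eta$ and $\widehat\eta$. Then $\Coh(H,\eta)$ and $\Coh(\widehat H,\widehat\eta)$ are weakly Morita equivalent if and only if there are extensions
\[
1\to A\to H\to K\to1,\qquad 1\to\Ad\to\widehat H\to K\to 1,
\]
with $A$ finite and commutative and with $K$ acting on $\Ad$ by the dual action, whose cocycles $F\in Z^2(BK,A)$ and $\hF\in Z^2(BK,\Ad)$ admit a cochain $\epsilon$ with $\delta\epsilon=\hF\cup F$ for which the cocycles \eqref{formulas} represent $[\eta]$ and $[\widehat\eta]$. Furthermore:
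\begin{enumerate}
\item If $H$ and $\widehat H$ are finite, this holds if and only if the two centers are braided equivalent.
\item If $H$ and $\widehat H$ are abstract groups, finite or not, then $|A|$ is invertible in $k$ and $F$, $\hF$, $\epsilon$ may be taken to be ordinary cochains on the group $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Over an algebraically closed field every gerbe is a classifying stack, and every equivalence of classifying stacks comes from an isomorphism of group schemes. This gives the criterion. Part (1) follows from it and from the theorem that finite tensor categories are weakly Morita equivalent exactly when their centers are braided equivalent \cite[Thm.~8.12.3]{EGNO}. In (2) both $A$ and $\Ad$ are constant, which forces $|A|$ to be invertible in $k$, and the cohomology of $BK$ is group cohomology.
\end{proof}

In case (2), regard $\Ad$ as a right $K$-module and write $H=A\rtimes_FK$ and $\widehat H=K\ltimes_{\hF}\Ad$. In multiplicative notation \eqref{formulas} then reads
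\begin{align*}
\omega((a_1,k_1),(a_2,k_2),(a_3,k_3))&=\epsilon(k_1,k_2,k_3)\ \hF(k_1,k_2)(a_3),\\
\ho((k_1,\rho_1),(k_2,\rho_2),(k_3,\rho_3))&=\epsilon(k_1,k_2,k_3)\ \rho_1(F(k_2,k_3)).
\end{align*}
For finite groups and $k=\mathbb C$ this is \cite[Thm.~3.9]{Uribe}.

Now let $k$ be arbitrary, with separable closure $k_s$ and absolute Galois group $\Gamma$. To a pointed fusion category $\Vect_L(G,\eta)$ with $L^G=k$ we attach the profinite group
\[
\Pi=G\times_{\Gal(L/k)}\Gamma
\]
over $\Gamma$, and the inflated class $[\eta]\in H^3(\Pi,k_s^*)$.

\begin{cor}\label{galois}
Two pointed fusion categories over $k$, with pairs $(\Pi,[\eta])$ and $(\widehat\Pi,[\widehat\eta])$, are weakly Morita equivalent if and only if there exist
\begin{itemize}
\item a profinite extension $\Sigma$ of $\Gamma$ by a finite group, and a finite $\Sigma$-module $A$ of order invertible in $k$, with dual $\Ad=\Hom(A,k_s^*)$;
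\item continuous cochains $F\in Z^2(\Sigma,A)$, $\hF\in Z^2(\Sigma,\Ad)$ and $\epsilon\in C^3(\Sigma,k_s^*)$ with $\delta\epsilon=\hF\cup F$;
\item isomorphisms $A\rtimes_F\Sigma\cong\Pi$ and $\Ad\rtimes_{\hF}\Sigma\cong\widehat\Pi$ over $\Gamma$, under which the cocycles \eqref{formulas} represent $[\eta]$ and $[\widehat\eta]$.
\end{itemize}
\end{cor}

\begin{proof}
Gerbes with finite \'etale automorphism groups correspond to profinite extensions of $\Gamma$ by finite groups, and $[\Spec L/G]$ corresponds to $\Pi$. Their \'etale cohomology is continuous group cohomology. In a duality datum between two such gerbes, $\KK$ is again of this kind and both $A$ and $\Ad$ are \'etale. The latter means that $|A|$ is invertible in $k$. Now apply Theorem \ref{main}.
\end{proof}

For $G=\Gal(L/k)$ we have $\Pi=\Gamma$ and $A=0$. So the class in $H^3(k,\Gm)$ is a complete invariant of these categories, as was proved in \cite{SS}.

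\subsection{Reduction to simple modules}
A nonzero finite $\KK$-module is \emph{simple} if it has no nonzero proper finite submodule.

\begin{theorem}\label{simple}
Two pairs related by a duality datum with module $A$ are joined, up to equivalence of pairs, by a chain of at most $\log_2|A|$ duality data with simple modules. In particular, weak Morita equivalence of the categories $\Vect(G,\omega)$ over $\mathbb C$ is generated by tensor equivalences and by the data in which $A$ is a minimal normal subgroup of $G$.
\end{theorem}

\begin{proof}
If $A=0$ the two pairs are equivalent. Otherwise choose a simple submodule $A_1\subset A$, with annihilator $A_1^\perp\subset\Ad$. Let $\KK_1$ be the gerbe of trivializations of $F$ modulo $A_1$, and let $\KK_2$ be that of $\hF$ modulo $A_1^\perp$. Lift their tautological cochains to $\bar a\in C^1(\KK_1,A)$ and $\bar\rho\in C^1(\KK_2,\Ad)$, and put
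\begin{align*}
F_1&=F+\delta\bar a\in Z^2(\KK_1,A_1),&\epsilon_1&=\epsilon+\hF\cup\bar a,\\
\hF_2&=\hF+\delta\bar\rho\in Z^2(\KK_2,A_1^\perp),&\epsilon_2&=\epsilon+\bar\rho\cup F .
\end{align*}
Then $\delta\epsilon_1=\hF\cup F_1$ and $\delta\epsilon_2=\hF_2\cup F$, so we have two duality data
\[
(\KK_1,\ A_1,\ F_1,\ \hF\bmod A_1^\perp,\ \epsilon_1),\qquad(\KK_2,\ A/A_1,\ F\bmod A_1,\ \hF_2,\ \epsilon_2).
\]

If $a_1$ is the tautological cochain of $F_1$, then $a=\bar a+a_1$ identifies $(\KK_1)_{F_1}$ with $\KK_F$, and $\epsilon_1+\hF\cup a_1=\omega$. So the first datum starts at $(\KK_F,\omega)$. In the same way the second ends at $(\KK_{\hF},\ho)$. The two remaining pairs both live on $\KK_1\times_\KK\KK_2$, with cocycles
\[
\omega'=\epsilon+\hF\cup\bar a+\bar\rho\cup F_1,\qquad\omega''=\epsilon+\bar\rho\cup F+\hF_2\cup\bar a .
\]
They are cohomologous, since
\[
\omega''-\omega'=\delta\bar\rho\cup\bar a-\bar\rho\cup\delta\bar a=\delta(\bar\rho\cup\bar a).
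\]
The module $A_1$ remains simple over $\KK_1$, because $\KK_1\to\KK$ is onto on automorphism groups and hence submodules descend. Since $|A/A_1|\le|A|/2$, induction on $|A|$ finishes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{An extension without a section}
Let $k$ be algebraically closed of characteristic $p>0$. Consider the extension $1\to\mu_p\to\mu_{p^2}\to\mu_p\to1$, with cocycle $F\in Z^2(B\mu_p,\mu_p)$, and take $\hF=0$ and $\epsilon=0$. Corollary \ref{closed} gives a weak Morita equivalence
\[
\Rep_k(\Z/p^2)=\Coh(\mu_{p^2},1)\ \simeq_M\ \Coh(\mu_p\times\Z/p,\ \rho\cup F).
\]
Any datum relating these two categories has $A=\mu_p$, since $A=1$ and $A=\mu_{p^2}$ give the groups $\mu_{p^2}$ and $\Z/p^2$.

The projection $\mu_{p^2}\to\mu_p$ has no section as a map of schemes. A section would give a $p$-th root of $s$ in $k[s]/(s-1)^p$, where all $p$-th powers are scalars. So $\mu_{p^2}$ is not a crossed product $A\rtimes_FK$ for any cocycle $F:K^2\to A$ with $A=\mu_p$. The statement of \cite[Thm.~3.9]{Uribe} is thus false for group schemes if its cocycles are read as morphisms of schemes.

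\subsection{Pointed fusion categories over $\mathbb Q$}
Let $G=(\Z/2)^3$ with coordinates $x,y,z$, and let $K=(\Z/2)^2$ be the quotient with coordinates $x,y$. Let $c\in Z^3(K,\Z)$ represent the integral Bockstein of $xy$. For $d\in\mathbb Q^*$ put
\[
\omega_d(g_1,g_2,g_3)=(-1)^{x(g_1)y(g_2)z(g_3)}\,d^{\,c(g_1,g_2,g_3)} .
\]
This is the cocycle $\omega$ of the datum over $BK$ with $A=\Z/2$, $F=0$, $\hF=xy$ and $\epsilon=d^c$. The dual group is the dihedral group $D_8$. The class $xy$ vanishes on it, so $c$ and $\ho=d^c$ become coboundaries there. Hence
\[
\Vect_{\mathbb Q}(G,\omega_d)\ \simeq_M\ \Vect_{\mathbb Q}(D_8,1)\qquad\text{for all }d\in\mathbb Q^* .
\]

For a prime $\ell$, the $\ell$-adic valuation sends $[\omega_d]$ to $v_\ell(d)[c]\in H^3(G,\Z)$. The class $[c]$ is nonzero, since it reduces to $x^2y+xy^2$ modulo $2$. So $[\omega_1]$ and the classes $[\omega_\ell]$ lie in pairwise distinct orbits of $\mathrm{Aut}(G)$. One Morita class thus contains infinitely many inequivalent pointed fusion categories over $\mathbb Q$.

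Suppose that $\omega_1$ and $\omega_\ell$ were related as in \cite[Thm.~3.9]{Uribe}, with $\mathbb Q^*$ in place of $\mathbb C^*$. The second group is elementary abelian, so $\hF$ would be a coboundary and $[\omega_1]$ would be inflated from $G/A$. The antisymmetrization of $\omega_1$ depends only on its class and is a nondegenerate trilinear form on $G$, so $A=0$. Then $[\omega_1]$ and $[\omega_\ell]$ would lie in one orbit, a contradiction.

The literal criterion therefore fails over $\mathbb Q$, and the relation it defines is not even transitive. In Corollary \ref{galois} the same argument gives $A=0$, and the equivalence comes from an automorphism of $\Pi=G\times\Gamma$ over $\Gamma$.

\subsection{Real pointed fusion categories of order two}
Let $k=\mathbb R$, and consider the pointed fusion categories for which the kernel of $\Pi\to\Gamma=\Z/2$ has order two. Then $\Pi$ is $\Z/4$ or $\Z/2\times\Gamma$, and every pair $(\Pi,[\eta])$ is realized by $\Vect_{\mathbb C}(\Pi,\eta)$. For $\Pi=\Z/4$ we have $H^3(\Pi,\mathbb C^*)=H^4(\Z/4,\Z_{\rm sign})=0$.

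For $\Pi=\Z/2\times\Gamma$ write $H^*(\Pi,\mathbb F_2)=\mathbb F_2[x,t]$, with $t$ coming from $\Gamma$. Complex conjugation is central and inverts $U(1)$, so the cohomology of $\mathbb C^*$ in positive degrees is killed by $2$. By the Kummer sequence, in degrees at least $2$ it is the cokernel of the twisted Bockstein $Sq^1+t$ on $\mathbb F_2[x,t]$. In degree $3$ the image of this operator is spanned by $tx^2$ and $t^3$, so
\[
H^3(\Z/2\times\Gamma,\mathbb C^*)=\langle x^3,\ t^2x\rangle\cong(\Z/2)^2 .
\]
In the same way $H^3(\Gamma,\mathbb C^*)=0$ and $H^4(\Gamma,\mathbb C^*)=\langle t^4\rangle\cong\Z/2$.

The data with $A=0$ contribute the automorphism $x\mapsto x+t$. It exchanges $x^3$ with $x^3+t^2x$ and fixes $0$ and $t^2x$. The data with $A=\Z/2$ have $\Sigma=\Gamma$ and $F,\hF\in\{0,t^2\}$, and the choice $F=\hF=t^2$ is excluded because $t^4\neq0$. The choice $F=\hF=0$ relates the trivial class to itself. The other two choices relate $(\Z/2\times\Gamma,t^2x)$ to $(\Z/4,0)$. By Corollary \ref{galois} there are exactly three weak Morita equivalence classes, represented by
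\[
\Vect_{\mathbb R}(\Z/2,1),\qquad\Vect_{\mathbb R}(\Z/2,(-1)^{x^3}),\qquad\Vect_{\mathbb C}(\Z/4,1),
\]
where the generator of $\Z/4$ acts on $\mathbb C$ by conjugation.

\begin{thebibliography}{99}

\bibitem{AG} D.~Arreola and S.~Gelaki. On the twisted Drinfeld double and twisted Drinfeld center of a finite group scheme. arXiv:2612.40247, 2026.

\bibitem{BUW} J.~Blanco, B.~Uribe, and K.~Waldorf. Pontrjagin duality on multiplicative gerbes. \emph{J. Noncommut. Geom.}, 17, 2023.

\bibitem{Davydov} A.~A. Davydov. Finite groups with the same character tables, Drinfel'd algebras and Galois algebras. In \emph{Algebra (Moscow, 1998)}, pages 99--111. de Gruyter, Berlin, 2000.

\bibitem{SGA3} M.~Demazure and A.~Grothendieck. \emph{Sch\'emas en groupes I (SGA 3)}. Lecture Notes in Math. 151. Springer, 1970.

\bibitem{EG} P.~Etingof and S.~Gelaki. Isocategorical groups. \emph{Int. Math. Res. Not.}, (2):59--76, 2001.

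\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik. \emph{Tensor categories}. Math. Surveys Monogr. 205. Amer. Math. Soc., 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik. Fusion categories and homotopy theory. \emph{Quantum Topol.}, 1(3):209--273, 2010.

\bibitem{Gaitsgory} D.~Gaitsgory. Sheaves of categories and the notion of 1-affineness. In \emph{Stacks and categories in geometry, topology, and algebra}, Contemp. Math. 643. Amer. Math. Soc., 2015.

\bibitem{GP} C.~Galindo and J.~Y. Plavnik. Tensor functors between Morita duals of fusion categories. \emph{Lett. Math. Phys.}, 107, 2017. arXiv:1407.2783.

\bibitem{Gelaki} S.~Gelaki. Module categories over affine group schemes. \emph{Quantum Topol.}, 6(1):1--37, 2015.

\bibitem{GS} S.~Gelaki and G.~Sanmarco. On finite group scheme-theoretical categories, I. arXiv:2306.10205, 2023.

\bibitem{Giraud} J.~Giraud. \emph{Cohomologie non ab\'elienne}. Grundlehren Math. Wiss. 179. Springer, 1971.

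\bibitem{Brauer} A.~Grothendieck. Le groupe de Brauer III. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, pages 88--188. North-Holland, 1968.

\bibitem{HA} J.~Lurie. \emph{Higher algebra}. Version of September 2017.

\bibitem{Naidu} D.~Naidu. Categorical Morita equivalence for group-theoretical categories. \emph{Comm. Algebra}, 35(11):3544--3565, 2007.

\bibitem{NR} D.~Nikshych and B.~Riepel. Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories. \emph{J. Algebra}, 411:191--214, 2014.

\bibitem{SS} S.~Sanford and N.~Snyder. Invertible fusion categories. arXiv:2407.02597, 2024.

\bibitem{Uribe} B.~Uribe. On the classification of pointed fusion categories up to weak Morita equivalence. \emph{Pacific J. Math.}, 290(2):437--466, 2017. arXiv:1511.05522.

\end{thebibliography}

\end{document}
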